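\documentclass[12pt]{amsart}

\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ld}{\underline{d}}
\newcommand{\ud}{\overline{d}}

\begin{document}

\title[Projections of products of Mandelbrot cascades]
{A short proof of the projection theorem for products of Mandelbrot cascades}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bruce and Jin on projections of products of Mandelbrot cascades, acting on ergodic measures and mapped to the line by iterated function systems with arbitrary overlaps. Both the exact-dimensionality of these measures and the dimension of their projections are derived from one elementary coding inequality. The proof uses no CP-chains, local entropy averages or covering theorems.
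\end{abstract}

\maketitle

\section{Introduction}

Furstenberg's sumset conjecture, settled by Hochman and Shmerkin \cite{HS12}, asserts that closed sets $A,B\subset[0,1]$, invariant under $\times2$ and $\times3$ modulo $1$ respectively, satisfy
\[
\dim_H(A+sB)=\min\{1,\dim_HA+\dim_HB\}\quad\text{for every } s\neq0 .
\]
They obtained this from a projection theorem for invariant measures. Bruce and Jin \cite{BrJ} carried that theorem over to iterated function systems (IFSs) with overlaps and to random measures. Our purpose is to give a short proof of their results.

Let $a,b\ge2$ be integers and write $\Sigma_a^+=\{1,\dots,a\}^{\mathbb N}$. Take two IFSs $\{w\mapsto\delta w+c_i\}_{i=1}^a$ and $\{w\mapsto\rho w+c'_j\}_{j=1}^b$ on $\R$, with $\delta,\rho\in(0,1)$ and no separation assumption. Their canonical mappings, defined on $\Sigma_a^+$ and $\Sigma_b^+$, are
\[
\Phi(x_1x_2\cdots)=\sum_{k\ge1}\delta^{k-1}c_{x_k},\qquad
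\Psi(y_1y_2\cdots)=\sum_{k\ge1}\rho^{k-1}c'_{y_k}.
\]
The lower and upper local dimensions of a finite measure $\lambda$ at $w$ are the lower and upper limits of $\log\lambda(B(w,r))/\log r$ as $r\to0$. The essential infimum of the former is the lower Hausdorff dimension $\underline{\dim}_H\lambda$. If both equal a constant $D$ almost everywhere, then $\lambda$ is \emph{exact-dimensional} and we write $\dim\lambda=D$. Let $\Pi$ be the set of orthogonal projections of $\R^2$ onto lines through the origin, and let $\pi_1,\pi_2$ be the coordinate projections. The deterministic result reads as follows.

\begin{theorem}[{\cite[Theorem 1.1]{BrJ}}]\label{thm:inv}
Suppose that $\log\delta/\log\rho$ is irrational. For all shift-invariant probability measures $\mu$ on $\Sigma_a^+$ and $\nu$ on $\Sigma_b^+$, and all $\pi\in\Pi\setminus\{\pi_1,\pi_2\}$,
\[
\underline{\dim}_H\,\pi(\Phi\mu\times\Psi\nu)=\min\{1,\underline{\dim}_H(\Phi\mu\times\Psi\nu)\}.
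\]
\end{theorem}

Now let $\mu$ be ergodic, with entropy $h_\mu$. Let $V\ge0$ be a random variable with mean $1$ such that
\begin{equation}\label{hyp}
h_V:=\E(V\log V)<h_\mu\qquad\text{or}\qquad V\equiv1 .
\end{equation}
Attach independent copies $V_u$ of $V$ to the non-empty finite words $u$, and put
\[
Q_{u_1\cdots u_n}=V_{u_1}V_{u_1u_2}\cdots V_{u_1\cdots u_n},\qquad
\widetilde\mu_n(\mathrm dx)=Q_{x_1\cdots x_n}\,\mu(\mathrm dx).
\]
The mass of each cylinder $[u]$ is a non-negative martingale, so $\widetilde\mu_n$ almost surely has a weak limit $\widetilde\mu$. This is the \emph{Mandelbrot cascade measure} of $(V,\mu)$, and we write $\|\widetilde\mu\|$ for its total mass. Barral and Jin \cite{BaJ} showed that $\E\|\widetilde\mu\|=1$, a fact that will be reproved below. The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.7]{BrJ}}]\label{thm:main}
Suppose that $\log\delta/\log\rho$ is irrational. Let $\mu$ and $\nu$ be ergodic measures on $\Sigma_a^+$ and $\Sigma_b^+$, let $(V,\mu)$ and $(W,\nu)$ satisfy \eqref{hyp}, and let $\widetilde\mu,\widetilde\nu$ be their cascade measures, built from independent families of weights. There are constants $D,D'$ such that, almost surely on the event $\|\widetilde\mu\|\cdot\|\widetilde\nu\|>0$,
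\[
\dim\Phi\widetilde\mu=D,\qquad \dim\Psi\widetilde\nu=D',\qquad
\dim(\Phi\widetilde\mu\times\Psi\widetilde\nu)=D+D',
\]
and, simultaneously for all $\pi\in\Pi\setminus\{\pi_1,\pi_2\}$,
\[
\dim\pi(\Phi\widetilde\mu\times\Psi\widetilde\nu)=\min\{1,D+D'\}.
\]
In particular all these measures are exact-dimensional.
\end{theorem}

\begin{remark}
The applications to subshifts, Bernoulli convolutions and Mandelbrot percolations can be found in \cite{BrJ}. We know of no proof of Theorem \ref{thm:main} other than the one given there, although neighbouring statements have been reached by other methods. Glasscock, Moreira and Richter \cite{GMR} proved the sumset conjecture for sets combinatorially. Jordan and Rapaport \cite{JR} treated convolutions of images of ergodic measures under exponential separation. B\'ar\'any, K\"aenm\"aki, Py\"or\"al\"a and Wu \cite{BKPW} treated quasi-Bernoulli measures on overlapping self-conformal sets by means of the scenery flow.
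\end{remark}

\subsection*{Strategy of proofs}

The proof in \cite{BrJ} builds a CP-chain from the ergodic components of a skew product, conditioned on the past. Cascades must be constructed on all these fibre measures, and their images must be shown to have the right dimension. This takes three exact-dimensionality theorems and a differentiation theory for Morse covers. The local entropy averages and $\rho$-trees of \cite{HS12} are then applied.

We estimate only the dimensions of the measures in the statement. The normalised cascade is the conditional law of a random sequence given the weights. If $Z$ is the image of this sequence on the line, then the information in $Z$ at scale $\delta^n$ equals the information in the first $n$ digits, minus the information still needed to recover these digits from $Z$. Any procedure for guessing the digits from $Z$ therefore gives a lower bound for the dimension. We guess them $q$ at a time, subtracting the part of $Z$ already accounted for and rescaling. Overlaps play no role in this, and the loss is a constant per block (Lemma \ref{lem:decode}).

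This lemma is used twice. For one cascade, its bound matches an upper bound which comes from the fact that knowing $Z$ exactly can only help the guess. This gives exact-dimensionality. For two cascades, it bounds the dimension of every projection by Birkhoff averages, whose means are controlled by Marstrand's theorem. The underlying system need not be ergodic, but we do not decompose it. Instead we use that a Birkhoff average is a function of the past, and that conditioning on the weights leaves null sets of the past null. This allows all directions to be treated at once.

Several ingredients are borrowed. Lemma \ref{lem:barron} is due to Barron \cite{Bar} and to Algoet and Cover \cite{AC}, and Lemma \ref{lem:smb} is proved by the sandwich argument of \cite{AC}. The Peyri\`ere measure comes from \cite{KP}, and Lemma \ref{lem:spine} uses the size-biasing method of \cite{LPP,WW,Ly}. Writing dimension as a difference of two entropies goes back to Ledrappier and Young \cite{LY} and Feng and Hu \cite{FH}, and for cascades to \cite{FJ,BrJ}. Propagating Marstrand's theorem from one scale along an irrational rotation is the idea of Peres and Shmerkin \cite{PS} and of \cite{HS12}. Our skew product is the one in \cite{HS12,BrJ}, and Lemma \ref{lem:decode} takes over the role of their local entropy averages. The borrowed lemmas are all proved here, so Theorem \ref{thm:main} rests only on Birkhoff's theorem, martingale convergence and textbook facts about entropy and ergodicity.

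\medskip

Section \ref{sec:pre} contains the coding inequalities and Marstrand's theorem. Section \ref{sec:casc} describes the cascade by a stationary process, and Section \ref{sec:exact} proves exact-dimensionality. The skew product is set up in Section \ref{sec:skew}, and both theorems are proved in Section \ref{sec:proj}.

\section{Preliminaries}\label{sec:pre}

\subsection{Conditional information}

All random variables take values in standard Borel spaces, so regular conditional laws exist. If $\xi$ takes finitely many values and has conditional law $p(\cdot\mid U)$ given $U$, we write
\[
I(\xi\mid U)=-\log p(\xi\mid U)\ge0,\qquad H(\xi\mid U)=\E\,I(\xi\mid U),
\]
omitting $U$ when it is constant. The chain rule is $I(\xi,\eta\mid U)=I(\xi\mid U)+I(\eta\mid U,\xi)$. By martingale convergence, $H(\xi\mid U_m)\to H(\xi\mid U)$ whenever the $\sigma$-algebras generated by $U_m$ increase to the one generated by $U$. The symbol $o(n)$ denotes a possibly random quantity whose ratio to $n$ tends to $0$ almost surely.

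\begin{lemma}\label{lem:barron}
For $n\ge1$ let $\xi_n$ take finitely many values, and let $p_n(\cdot\mid U_n)$ be a non-negative vector with sum at most $1$, depending measurably on a random variable $U_n$. Then almost surely
\[
I(\xi_n\mid U_n)\le-\log p_n(\xi_n\mid U_n)+o(n).
\]
\end{lemma}

\begin{proof}
The variable $R_n=p_n(\xi_n\mid U_n)e^{I(\xi_n\mid U_n)}$ satisfies $\E(R_n\mid U_n)\le\sum_ip_n(i\mid U_n)\le1$. By Markov's inequality and the Borel--Cantelli lemma, $R_n\le n^2$ for all large $n$.
\end{proof}

Taking for $p_n$ a coarser conditional law, or a uniform law, we get
\begin{gather}
I(\xi_n\mid U_n,U_n')\le I(\xi_n\mid U_n)+o(n),\label{mono}\\
I(\xi_n\mid U_n)\le\log N_n+o(n)\quad\text{if, given $U_n$, $\xi_n$ takes at most $N_n$ values.}\label{count}
\end{gather}

\subsection{Local dimension and decoding}

Put $\chi=-\log\delta$ and $[w]_n=\lfloor\delta^{-n}w\rfloor$. Let $Z$ be a bounded real random variable with conditional law $\lambda_U$ given $U$. We denote by $\ld(Z\mid U)$ and $\ud(Z\mid U)$ the lower and upper local dimensions of $\lambda_U$ at $Z$.

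Let $C_j=\{w:[w]_n=j\}$. If $Z\in C_j$, then $C_j\subset B(Z,\delta^n)\subset C_{j-1}\cup C_j\cup C_{j+1}$. So Lemma \ref{lem:barron}, with $p_n(j\mid U)=\frac13\lambda_U(C_{j-1}\cup C_j\cup C_{j+1})$, shows that $I([Z]_n\mid U)=-\log\lambda_U(B(Z,\delta^n))+o(n)$. Hence almost surely
\begin{equation}\label{locdim}
\chi\,\ld(Z\mid U)=\liminf_{n\to\infty}\frac{I([Z]_n\mid U)}n,\qquad
\chi\,\ud(Z\mid U)=\limsup_{n\to\infty}\frac{I([Z]_n\mid U)}n .
\end{equation}
As the mass of a ball is monotone in the radius, $n$ may be restricted here to an arithmetic progression. By \eqref{count} we have $\ud(Z\mid U)\le1$.

Suppose that $\xi_n$ is finite-valued and that $(U,\xi_n)$ determines $Z$ to within $C\delta^n$, for a constant $C$. Given $(U,\xi_n)$, the variable $[Z]_n$ then takes boundedly many values. Expanding $I(\xi_n,[Z]_n\mid U)$ in two ways gives
\begin{align}
I([Z]_n\mid U)&=I(\xi_n\mid U)-I(\xi_n\mid U,[Z]_n)+o(n),\label{splitI}\\
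H([Z]_n\mid U)&=H(\xi_n\mid U)-H(\xi_n\mid U,[Z]_n)+O(1).\label{splitH}
\end{align}

The next lemma is our main tool. One should think of $\beta_1,\beta_2,\dots$ as blocks of $q$ digits, of $\varphi_k$ as the contribution of the first $k$ blocks to $Z$, and of $j_k$ as an approximate reading of the rescaled remainder, from which the next block is guessed. For any sequence we abbreviate $(\beta_1,\dots,\beta_k)$ to $\beta_1^k$.

\begin{lemma}\label{lem:decode}
Let $Z$ be a bounded real random variable and let $\beta_1,\beta_2,\dots$ take values in a finite set $\Lambda$. Let $q\in\mathbb N$ and $A,K>0$. Suppose that for each $k\ge0$ there are a function $\varphi_k:\Lambda^k\to\R$ and an integer-valued random variable $j_k$ with
\begin{equation}\label{hint}
\big|j_k-A\delta^{-kq}\big(Z-\varphi_k(\beta_1^k)\big)\big|\le K .
\end{equation}
Let $p_k(\cdot\mid u,j)$, for $u\in\Lambda^k$ and $j\in\mathbb Z$, be any probability vectors on $\Lambda$. Then almost surely
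\[
q\chi\,\ld(Z)\ge\liminf_{n\to\infty}\frac1n\Big(I(\beta_1^n)+\sum_{k=0}^{n-1}\log p_k(\beta_{k+1}\mid\beta_1^k,j_k)\Big)-\log(2K+2).
\]
\end{lemma}

\begin{proof}
Fix $m\in\mathbb N$ with $A\delta^m\le1$ and put $J_n=[Z]_{nq+m}$. Let $k<n$. The conditions $J_n=J$ and $\beta_1^k=u$ confine $A\delta^{-kq}(Z-\varphi_k(u))$ to an interval of length at most $1$. By \eqref{hint} they confine $j_k$ to a set $S_n(J,u)$ of at most $2K+2$ integers. Define
\[
P_n(u_1^n\mid J)=\prod_{k=0}^{n-1}\Big(\frac1{2K+2}\sum_{j\in S_n(J,u_1^k)}p_k(u_{k+1}\mid u_1^k,j)\Big).
\]
Summing over $u_n$, then over $u_{n-1}$ and so on, we see that $P_n(\cdot\mid J)$ has sum at most $1$. Apply Lemma \ref{lem:barron} to $P_n$, and keep only the term $j=j_k$ in the $k$-th factor:
\[
I(\beta_1^n\mid J_n)\le-\sum_{k=0}^{n-1}\log p_k(\beta_{k+1}\mid\beta_1^k,j_k)+n\log(2K+2)+o(n).
\]
The chain rule gives $I(J_n)\ge I(\beta_1^n)-I(\beta_1^n\mid J_n)$, and $\liminf_n I(J_n)/n=q\chi\,\ld(Z)$ by \eqref{locdim}.
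\end{proof}

\subsection{Marstrand's theorem}

We need the classical version for measures (see \cite{HK}), and recall its proof by Kaufman's method \cite{Ka}.

\begin{lemma}\label{lem:mar}
Let $(X,Y)$ be a bounded random vector whose law $\lambda$ is exact-dimensional. Then for Lebesgue almost every $s$ we have $\ld(X+sY)\ge\min\{1,\dim\lambda\}$ almost surely.
\end{lemma}

\begin{proof}
Let $0<\theta<\min\{1,\dim\lambda\}$ and $R>0$, and put $L_s(v)=v_1+sv_2$. Since $\theta<\dim\lambda$, we have $\int|v-w|^{-\theta}\lambda(\mathrm dw)<\infty$ for $\lambda$-a.e.\ $v$. Since $\theta<1$, we have $\int_{-R}^R|L_s(v)|^{-\theta}\,\mathrm ds\le C_{R,\theta}|v|^{-\theta}$. By Fubini's theorem, $\int|L_s(v)-L_s(w)|^{-\theta}\lambda(\mathrm dw)<\infty$ for a.e.\ $s\in[-R,R]$ and $\lambda$-a.e.\ $v$. For such $s$ and $v$ we get $L_s\lambda(B(L_s(v),r))=O(r^\theta)$. Now let $\theta\to\min\{1,\dim\lambda\}$ and $R\to\infty$ along sequences.
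\end{proof}

\section{Symbolic space and Mandelbrot cascades}\label{sec:casc}

\subsection{The Peyri\`ere measure}

Let $\PP$ be the law of the i.i.d.\ family $(V_u)_{|u|\ge1}$. By a \emph{branch} we mean an i.i.d.\ family of copies of $V$ indexed by all finite words, including the empty one. Let $\widehat V$ have the size-biased law $v\,\PP(V\in\mathrm dv)$. Then $\log\widehat V$ is integrable, with mean $h_V$.

Let $x=(x_k)_{k\in\mathbb Z}$ be the stationary ergodic process for which $x^+=(x_k)_{k\ge1}$ has law $\mu$. Independently of $x$, take an i.i.d.\ sequence $(e_k)_{k\in\mathbb Z}$, where $e_k$ consists of a copy $\widehat V_k$ of $\widehat V$ and $a-1$ branches, all independent. Put $z_k=(x_k,e_k)$. Let $\Q$ be the law of $z=(z_k)_{k\in\mathbb Z}$ and let $T$ be the left shift. As the product of an ergodic system and a mixing one, $(\Q,T)$ is ergodic. We call $z^-=(z_k)_{k\le0}$ the \emph{past}, and denote its law by $\Q^-$.

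From $(z_k)_{k\ge1}$ we assemble a family of weights $\omega=(V_u)_{|u|\ge1}$. For each $k\ge1$ the word $x_1^k$ receives the weight $\widehat V_k$. The $a-1$ subtrees rooted at the words $x_1^{k-1}i$, $i\ne x_k$, receive the branches of $e_k$, in increasing order of $i$. Thus $\omega\circ T=(V_{x_1u})_{|u|\ge1}$, and $e_1$ lists the remaining weights. Therefore $U=\omega$ has the following property:
\begin{equation}\label{struct}
(U,x_1)\ \text{ and }\ (z_1,U\circ T)\ \text{ are measurable functions of each other.}
\end{equation}

\begin{lemma}\label{lem:spine}
Under $\Q$ the following hold.
\begin{enumerate}
\item The law of $\omega$ is $\|\widetilde\mu\|\,\mathrm d\PP$, and the law of $x^+$ given $\omega$ is $\bar\mu=\widetilde\mu/\|\widetilde\mu\|$.
\item For almost every $\omega$, the law of $z^-$ given $\omega$ is absolutely continuous with respect to $\Q^-$.
\end{enumerate}
\end{lemma}

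\begin{proof}
Write $\omega_n=(V_u)_{1\le|u|\le n}$. Given $(x,z^-)$, the weights are independent, and exactly those on the prefixes of $x^+$ are size-biased. So the conditional law of $\omega_n$ has density $Q_{x_1^n}$ with respect to $\PP$. Let $\mu_{x^-}$ be the law of $x^+$ given $x^-=(x_k)_{k\le0}$, which is also its law given $z^-$. Then $(z^-,\omega_n)$ has density
\[
M_n=\sum_{|u|=n}\mu_{x^-}([u])\,Q_u
\]
with respect to $\Q^-\times\PP$, and $(M_n)$ is a martingale under that measure.

We claim that $(M_n)$ is uniformly integrable. If $V\equiv1$ then $M_n=1$, so assume $h_V<h_\mu$. Group the words $u$ by the length $k$ of their longest common prefix with $x^+$. The weights off $x^+$ have mean $1$, so
\[
\E_\Q\big(M_n\mid x,(\widehat V_k)_k\big)\le S:=\sum_{k\ge0}\mu_{x^-}([x_1^k])\,\widehat V_1\cdots\widehat V_k .
\]
By the chain rule, the logarithm of the $k$-th term is $\sum_{l<k}\big(\log\widehat V_1-I(x_1\mid x^-)\big)\circ T^l$. By Birkhoff's theorem this is $k(h_V-h_\mu)+o(k)$, so $S<\infty$ almost surely. The claim follows, because
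\[
\sup_n\int_{\{M_n>L\}}M_n\,\mathrm d(\Q^-\times\PP)=\sup_n\Q(M_n>L)\le\E_\Q\min\{1,S/L\}\xrightarrow[L\to\infty]{}0 .
\]

Hence $(z^-,\omega)$ has density $\lim_nM_n$ with respect to $\Q^-\times\PP$, which gives (2). In particular, for each word $u$, the measure $B\mapsto\Q(x^+\in[u],\,\omega\in B)$ is absolutely continuous with respect to $\PP$. On the $\sigma$-algebra generated by $\omega_n$ its density is $\widetilde\mu_n([u])$. Its full density is therefore $\lim_n\widetilde\mu_n([u])=\widetilde\mu([u])$, which gives (1).
\end{proof}

By (1), a property of $\omega$ holds $\Q$-almost surely if and only if it holds $\PP$-almost surely on $\{\|\widetilde\mu\|>0\}$. From now on we work under $\Q$, and write $\Q_\omega$ for the law of $z$ given $\omega$.

\subsection{A Shannon--McMillan--Breiman theorem}

\begin{lemma}\label{lem:smb}
Let $U$ be a measurable function of $z$ satisfying \eqref{struct}, and put $h(U)=H(x_1\mid U,z^-)$. Then $\frac1nH(x_1^n\mid U)\to h(U)$, and $\frac1nI(x_1^n\mid U)\to h(U)$ almost surely.
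\end{lemma}

\begin{proof}
For $0\le m\le\infty$ let $f_m=I(x_1\mid U,(z_k)_{-m<k\le0})$, so that $\E f_m\to\E f_\infty=h(U)$. By iterating \eqref{struct}, $(U,x_1^k)$ and $(z_1^k,U\circ T^k)$ are functions of each other. The chain rule and stationarity now give
\[
I(x_1^n\mid U)=\sum_{k=0}^{n-1}f_k\circ T^k,\qquad
I(x_1^n\mid U,z^-)=\sum_{k=0}^{n-1}f_\infty\circ T^k .
\]
The first identity yields the statement about $H$. The second, together with \eqref{mono} and Birkhoff's theorem, yields $\liminf_n\frac1nI(x_1^n\mid U)\ge h(U)$.

Fix $m<\infty$. For $k\ge m$ we can write $f_m\circ T^k=-\log p_k(x_{k+1}\mid U,x_1^k)$ with $p_k(\cdot\mid U,x_1^k)$ a probability vector, since $U\circ T^k$ and $z_{k-m+1},\dots,z_k$ are functions of $(U,x_1^k)$. For $k<m$ let $p_k$ be uniform. Applying Lemma \ref{lem:barron} to $\prod_{k<n}p_k$, and then Birkhoff's theorem, we get $\limsup_n\frac1nI(x_1^n\mid U)\le\E f_m$. Let $m\to\infty$.
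\end{proof}

\section{Iterated function systems and exact-dimensionality}\label{sec:exact}

Let $X=\Phi(x^+)$. Its law given $\omega$ is $\Phi\bar\mu$. Since $X=c_{x_1}+\delta\,X\circ T$, the difference $X-\delta^nX\circ T^n$ is a function of $x_1^n$, and $U=(\omega,X)$ also satisfies \eqref{struct}. Let $h$ and $h^*$ be the constants of Lemma \ref{lem:smb} for $U=\omega$ and $U=(\omega,X)$ respectively.

\begin{theorem}\label{thm:exact}
Almost surely, $\Phi\bar\mu$ is exact-dimensional with dimension $D=(h-h^*)/\chi$.
\end{theorem}

\begin{proof}
By \eqref{splitI}, \eqref{mono} and Lemma \ref{lem:smb},
\[
I([X]_n\mid\omega)\le I(x_1^n\mid\omega)-I(x_1^n\mid\omega,X)+o(n)=n(h-h^*)+o(n).
\]
So $\ud(X\mid\omega)\le D$ almost surely, and it suffices to prove that $\E\,\ld(X\mid\omega)\ge D$.

Fix $q,m\ge1$. Let $p(\cdot\mid\omega,j)$ be the law of $x_1^q$ given $\omega$ and $\lfloor2^mX\rfloor=j$, and put
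\[
g=-\log p(x_1^q\mid\omega,\lfloor2^mX\rfloor),\qquad
\bar g=\lim_{n\to\infty}\frac1n\sum_{k=0}^{n-1}g\circ T^{kq}.
\]
By Birkhoff's theorem the limit exists and $\E\bar g=\E g$. We apply Lemma \ref{lem:decode} under $\Q_\omega$, with
\[
Z=X,\quad\beta_{k+1}=x_1^q\circ T^{kq},\quad j_k=\lfloor2^mX\circ T^{kq}\rfloor,\quad A=2^m,\quad K=1,
\]
and $\varphi_k(\beta_1^k)=X-\delta^{kq}X\circ T^{kq}$. For fixed $\omega$, the family $\omega\circ T^{kq}$ is a function of $\beta_1^k$, so we may take $p_k(\cdot\mid\beta_1^k,j)=p(\cdot\mid\omega\circ T^{kq},j)$. The lemma gives $q\chi\,\ld(X\mid\omega)\ge qh-\bar g-\log4$ almost surely. Hence
\[
\chi\,\E\,\ld(X\mid\omega)\ge h-\frac1qH(x_1^q\mid\omega,\lfloor2^mX\rfloor)-\frac{\log4}q .
\]
As $m\to\infty$ the entropy on the right tends to $H(x_1^q\mid\omega,X)$. As $q\to\infty$ the right-hand side then tends to $h-h^*$, by Lemma \ref{lem:smb}.
\end{proof}

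\begin{remark}
By \cite[Theorem 2.3]{BaJ} one has $h=h_\mu-h_V$. We shall not need this value.
\end{remark}

\section{The skew product space}\label{sec:skew}

Apply Sections \ref{sec:casc} and \ref{sec:exact} also to $(W,\nu)$ and $\Psi$, with $\rho$ in place of $\delta$. We denote the digits by $y_k$, put $Y=\Psi(y^+)$, and mark the other objects with a prime: $z'$, $\Q'$, $\omega'$, $h'$, $D'$. Let $\alpha=\log\delta/\log\rho$, which is positive and irrational, and let $\ell$ be Lebesgue measure on $[0,1)$. We give the triple $(t,z,z')$ the law $\QQ=\ell\times\Q\times\Q'$. With $\{\cdot\}$ denoting the fractional part, the maps
\[
F^n(t,z,z')=\big(\{t+n\alpha\},\,T^nz,\,T^{\lfloor t+n\alpha\rfloor}z'\big),\qquad n\in\mathbb Z,
\]
are the iterates of an invertible transformation $F$ preserving $\QQ$. For $n\ge1$ and $s\in\R$ put
\[
U=(t,\omega,\omega'),\qquad\xi_n=\big(x_1^n,\,y_1^{\lfloor t+n\alpha\rfloor}\big),\qquad Z_s=X+s\rho^{-t}Y .
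\]
Writing $N=\lfloor t+n\alpha\rfloor$ and using $\delta=\rho^\alpha$, we have
\[
Z_s-\delta^nZ_s\circ F^n=(X-\delta^nX\circ T^n)+s\rho^{-t}(Y-\rho^NY\circ T^N).
\]
Consequently
\begin{equation}\label{selfsim}
U\circ F^n\ \text{ and }\ Z_s-\delta^nZ_s\circ F^n\ \text{ are functions of }(U,\xi_n).
\end{equation}

Under the conditional law $\QQ_U$ given $U$, the coordinate $t$ is fixed and $(z,z')$ has law $\Q_\omega\times\Q'_{\omega'}$. So Lemma \ref{lem:smb} gives, with $h_0=h+\alpha h'$,
\begin{equation}\label{smb2}
\tfrac1nH(\xi_n\mid U)\to h_0,\qquad\tfrac1nI(\xi_n\mid U)\to h_0\quad\text{almost surely.}
\end{equation}
The law of $(X,Y)$ under $\QQ_U$ is $\Phi\bar\mu\times\Psi\bar\nu$. Computing the mass of squares and using Theorem \ref{thm:exact}, we see that almost surely
\begin{equation}\label{prod}
\dim(\Phi\bar\mu\times\Psi\bar\nu)=D+D' .
\end{equation}

The transformation $F$ need not be ergodic, and the following lemma is all we use in place of ergodicity. Its first part is a standard fact, familiar from Hopf's argument.

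\begin{lemma}\label{lem:avg}
Let $q\ge1$, $g\in L^1(\QQ)$ and $\bar g=\lim_n\frac1n\sum_{k<n}g\circ F^{kq}$. Then
\begin{enumerate}
\item $\bar g$ agrees almost surely with a measurable function of $(t,z^-,z'^-)$;
\item $\E(\bar g\mid t)=\E g$ for almost every $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\varepsilon>0$, choose a function $f$ of $t$ and finitely many $z_k,z'_k$ with $\|\bar g-f\|_1<\varepsilon$. As $\bar g$ is $F^q$-invariant, $\|\bar g-f\circ F^{-nq}\|_1<\varepsilon$ for all $n$. For large $n$ the function $f\circ F^{-nq}$ depends only on $(t,z^-,z'^-)$, and (1) follows.

Integrating $\bar g=\bar g\circ F^q$ over $(z,z')$ shows that $\E(\bar g\mid t)$ is invariant under the irrational rotation by $q\alpha$. It is therefore constant, and equal to $\E\bar g=\E g$.
\end{proof}

\section{Dimension of projections}\label{sec:proj}

Throughout this section $\gamma=\min\{1,D+D'\}$ and $\kappa=h_0-\chi\gamma$.

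\subsection{Projections and entropy}

For $q\ge1$ and $s\in\R$ let $p_{q,s}(\cdot\mid U,j)$ be the law of $\xi_q$ given $U$ and $[Z_s]_q=j$. Put
\[
g_{q,s}=-\log p_{q,s}(\xi_q\mid U,[Z_s]_q),\qquad E_q(s)=\E\,g_{q,s}=H(\xi_q\mid U,[Z_s]_q).
\]
Since $0\le E_q(s)\le H(\xi_q\mid U)$, the ratio $E_q(s)/q$ is bounded uniformly in $q$ and $s$.

\begin{lemma}\label{lem:mean}
For Lebesgue almost every $s$ we have $\limsup_{q\to\infty}E_q(s)/q\le\kappa$.
\end{lemma}

\begin{proof}
Let $H_U([Z_s]_q)$ be the entropy of $[Z_s]_q$ under $\QQ_U$, a measurable function of $(U,s)$. By \eqref{prod}, Lemma \ref{lem:mar}, \eqref{locdim} and Fatou's lemma, $\liminf_q\frac1qH_U([Z_s]_q)\ge\chi\gamma$ for a.e.\ $U$ and a.e.\ $s$. By Fubini's theorem and Fatou's lemma again, $\liminf_q\frac1qH([Z_s]_q\mid U)\ge\chi\gamma$ for a.e.\ $s$. By \eqref{selfsim} we may use \eqref{splitH}, which reads $E_q(s)=H(\xi_q\mid U)-H([Z_s]_q\mid U)+O(1)$. Now apply \eqref{smb2}.
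\end{proof}

\subsection{Lower bound for the dimension of projections}

We first reduce to countably many of the functions $g_{q,s}$. In each interval $[j\delta^q,(j+1)\delta^q)$, $j\in\mathbb Z$, choose a point at which $E_q$ is within $1$ of its infimum over that interval. Let $r_q(s)$ be the point chosen in the interval containing $s$. Then
\begin{equation}\label{net}
|r_q(s)-s|\le\delta^q,\qquad E_q(r_q(s))\le E_q(s)+1 .
\end{equation}
For each chosen point $r$, let $\bar g_{q,r}$ be the Birkhoff average of $g_{q,r}$ under $F^q$. By Lemma \ref{lem:avg}(1) we may fix a version of it which is a non-negative function of $(t,z^-,z'^-)$. Define
\[
G_s=\liminf_{q\to\infty}\frac1q\,\bar g_{q,r_q(s)} .
\]
This is a measurable function of $(s,t,z^-,z'^-)$.

\begin{proposition}\label{prop:all}
For almost every $U$ the following holds. For every $s\in\R$, $\QQ_U$-almost surely,
\begin{equation}\label{bounds}
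h_0-G_s\le\chi\,\ld(Z_s\mid U)\le\chi\,\ud(Z_s\mid U)\le\chi\gamma .
\end{equation}
\end{proposition}

\begin{proof}
Fix $U$ such that \eqref{prod} holds and such that, $\QQ_U$-almost surely, $\frac1nI(\xi_n\mid U)\to h_0$ and $\frac1n\sum_{k<n}g_{q,r}\circ F^{kq}\to\bar g_{q,r}$ for all $q$ and all chosen points $r$. These are countably many conditions, so almost every $U$ satisfies them.

Let $s\in\R$. The last inequality in \eqref{bounds} follows from \eqref{prod}, because a Lipschitz map does not increase upper local dimensions, and $\ud\le1$.

For the first inequality, fix $q$ and put $r=r_q(s)$. We apply Lemma \ref{lem:decode} under $\QQ_U$, with
\[
Z=Z_s,\quad\beta_{k+1}=\xi_q\circ F^{kq},\quad j_k=[Z_r]_q\circ F^{kq},\quad A=\delta^{-q},\quad K=1+\rho^{-1}\max|\Psi| .
\]
As $t$ is fixed, $\beta_1^k$ is just $\xi_{kq}$ cut into blocks. By \eqref{selfsim} we may therefore take
\[
\varphi_k(\beta_1^k)=Z_s-\delta^{kq}Z_s\circ F^{kq},\qquad
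p_k(\cdot\mid\beta_1^k,j)=p_{q,r}(\cdot\mid U\circ F^{kq},j).
\]
Condition \eqref{hint} holds because $|[Z_r]_q-\delta^{-q}Z_s|\le1+\delta^{-q}|Z_r-Z_s|\le K$ everywhere, by \eqref{net}. The lemma gives, $\QQ_U$-almost surely,
\[
q\chi\,\ld(Z_s\mid U)\ge qh_0-\bar g_{q,r_q(s)}-\log(2K+2).
\]
Since $K$ does not depend on $q$, it remains to divide by $q$ and take the upper limit.
\end{proof}

\subsection{The projection theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:spine}(1), the law of $(\omega,\omega')$ under $\QQ$ has the same null sets as $\PP\times\PP'$ conditioned on $\|\widetilde\mu\|\cdot\|\widetilde\nu\|>0$. The first three equalities are thus Theorem \ref{thm:exact} and \eqref{prod}. Up to a similarity, each $\pi\in\Pi\setminus\{\pi_1,\pi_2\}$ is a map $v\mapsto v_1+\tau v_2$ with $\tau\ne0$, and
\[
X+\tau Y=Z_{\tau\rho^t}\quad\text{for every } t\in[0,1).
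\]

First fix $\tau\ne0$. As $r_q$ takes countably many values, Lemma \ref{lem:avg}(2) gives
\[
\E\,\bar g_{q,r_q(\tau\rho^t)}=\int_0^1E_q(r_q(\tau\rho^t))\,\mathrm dt .
\]
By Lemma \ref{lem:mean} and \eqref{net}, $\limsup_q\frac1qE_q(r_q(\tau\rho^t))\le\kappa$ for a.e.\ $t$, and these ratios are uniformly bounded. Fatou's lemma on the left and the reverse Fatou lemma on the right yield $\E\,G_{\tau\rho^t}\le\kappa$. On the other hand, \eqref{bounds} shows that $G_{\tau\rho^t}\ge\kappa$ $\QQ$-almost surely. So equality holds almost surely. As $G$ depends only on $s$, $t$ and the two pasts, we have proved:
\begin{equation}\label{key}
\text{for every }\tau\ne0,\ \text{for a.e. }t,\qquad G_{\tau\rho^t}(t,z^-,z'^-)=\kappa\quad(\Q^-\times\Q'^-)\text{-almost surely.}
\end{equation}
Note that \eqref{key} does not involve $(\omega,\omega')$.

Now fix $(\omega,\omega')$ such that the conclusion of Lemma \ref{lem:spine}(2) holds for both cascades, and that of Proposition \ref{prop:all} holds at $U=(t,\omega,\omega')$ for a.e.\ $t$. Almost every pair has these properties, and they do not refer to a direction. Given any $\tau\ne0$, choose one $t$ for which both Proposition \ref{prop:all} and \eqref{key} apply. Under $\QQ_U$ the law of $(z^-,z'^-)$ is absolutely continuous with respect to $\Q^-\times\Q'^-$. Hence $G_{\tau\rho^t}=\kappa$ holds $\QQ_U$-almost surely, and \eqref{bounds} with $s=\tau\rho^t$ becomes
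\[
\ld(X+\tau Y\mid U)=\ud(X+\tau Y\mid U)=\gamma\qquad\QQ_U\text{-almost surely.}
\]
Since $(X,Y)$ has law $\Phi\bar\mu\times\Psi\bar\nu$ under $\QQ_U$, this says that $\dim\pi(\Phi\bar\mu\times\Psi\bar\nu)=\gamma$.
\end{proof}

\subsection{Extension to invariant measures}

Here we use the Shannon--McMillan--Breiman theorem in its non-ergodic form \cite[Chapter 3]{Gr}: if $x^+$ has a shift-invariant law and $\mathsf m$ is its ergodic component, then $\frac1nI(x_1^n)\to h_{\mathsf m}$ almost surely.

\begin{proof}[Proof of Theorem \ref{thm:inv}]
Let $x^+,y^+$ be independent, with laws $\mu,\nu$ and ergodic components $\mathsf m,\mathsf m'$. Put $X=\Phi(x^+)$ and $Y=\Psi(y^+)$. The theorem just quoted, applied to $\mu$ and to its components, gives $I(x_1^n)=I(x_1^n\mid\mathsf m)+o(n)$. By \eqref{splitI} and \eqref{mono},
\[
I([X]_n)\le I(x_1^n\mid\mathsf m)-I(x_1^n\mid\mathsf m,[X]_n)+o(n)=I([X]_n\mid\mathsf m)+o(n),
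\]
and the reverse inequality is \eqref{mono}. By Theorem \ref{thm:exact} with $V\equiv1$, the local dimension of $\Phi\mu$ at $X$ therefore exists and equals $\dim\Phi\mathsf m$. The same argument applies to $Y$, so $\Phi\mu\times\Psi\nu$ has local dimension $\Delta=\dim\Phi\mathsf m+\dim\Psi\mathsf m'$ at $(X,Y)$.

Let $Z=X+\tau Y$ with $\tau\ne0$. Theorem \ref{thm:main} with $V\equiv W\equiv1$, inequality \eqref{mono} and the trivial upper bound give, almost surely,
\[
\min\{1,\Delta\}=\ld(Z\mid\mathsf m,\mathsf m')\le\ld(Z)\le\min\{1,\Delta\}.
\]
Taking essential infima completes the proof.
\end{proof}

\end{document}
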